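\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\LL}{\Lambda}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
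\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\pa}{\mathrm{par}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\BF}{\mathrm{BF}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\Hf}{\widetilde{H}_{\mathrm f}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title{Iwasawa theory for $\mathrm{GL}_2\times\mathrm{Res}_{K/\QQ}\mathrm{GL}_1$ via universal norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"uy\"ukboduk and Lei proved one divisibility in the two- and three-variable Iwasawa main conjectures for an ordinary eigenform twisted by a ray class character of an imaginary quadratic field. We give a shorter proof, which also removes their error terms. Kolyvagin derivatives and specialization arguments are replaced by one bound for universal norms, applied directly at the height-one primes of the Iwasawa algebra.
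\end{abstract}

\subjclass[2020]{11R23 (primary); 11F11, 11R34 (secondary)}
\keywords{Iwasawa theory, Beilinson--Flach elements, universal norms, Selmer complexes}
\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p\ge7$ and an imaginary quadratic field $K$, of discriminant $D_K$, in which $(p)=\p\p^c$ splits. The letter $c$ stands for complex conjugation. Let $\chi$ be a ray class character of $K$ whose conductor $\mathfrak f$ is prime to $p$, and put $N_\chi=|D_K|\,\mathbf N\mathfrak f$. Let $f$ be a $p$-ordinary newform of weight at least $2$ and of level $N_f$ prime to $pN_\chi$. We write $f^\alpha$ for its ordinary $p$-stabilization and $\f$ for the Hida family through $f^\alpha$.

The purpose of this article is to simplify the proof of the main theorem of B\"uy\"ukboduk and Lei \cite[Theorem 6.21]{BL}. That theorem bounds two Selmer groups of $f_{/K}\otimes\chi$, and of $\f_{/K}\otimes\chi$, over the $\ZZ_p^2$-extension of $K$ by two $p$-adic $L$-functions of Hida.

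These main conjectures have been studied in several settings:
\begin{itemize}
\item For $\chi=1$, the ordinary main conjecture follows under further hypotheses from the work of Kato \cite{Kato} and Skinner--Urban \cite{SU}. Burungale--Skinner--Tian--Wan \cite{BSTW} construct a Beilinson--Flach class over $K$ in this case, for $f$ of weight two, after a close study of the lattices attached to the CM family.
\item For $p$-distinguished $\chi$, Lei--Loeffler--Zerbes \cite{LLZ2} construct an Euler system over $K$. Castella \cite{Ca} and B\"uy\"ukboduk--Lei \cite{BL18} obtain divisibilities in this setting.
\item The article \cite{BL} treats $\chi\ne\chi^c$ by working over $\QQ$, where the residual representation may be reducible. It reworks Rubin's argument \cite{Ru} with local conditions and uniform error terms, applies it at a dense set of specializations, and recovers a divisibility from control theorems and a patching criterion.
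\end{itemize}
There has also been progress on the general machinery:
\begin{itemize}
\item Euler systems with local conditions at $p$ are studied in \cite[\S12]{KLZ}, \cite{BB} and \cite{LZ}, in each case through Kolyvagin systems.
\item Xu \cite{Xu}, extending work of Fan--Wan \cite{FW} that grew out of \cite{OA}, bounds Iwasawa cohomology using only norms from tame cyclic extensions. This is done at the prime above $p$ of the cyclotomic Iwasawa algebra, for residually irreducible representations and with no local condition at $p$. The other height-one primes are treated there by Rubin's theorem.
\end{itemize}

Our method is of the second kind. We show that such an argument works at arbitrary height-one primes $P$, with local conditions, and that it needs irreducibility only over the residue field of $P$. Residual reducibility then ceases to matter. We first fix notation.

\subsection{Setup}
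Let $\cO$ be the ring of integers of a finite extension of $\QQ_p$ that contains the values of $\chi$ and the eigenvalues of $f^\alpha$, and let $\varpi$ be a uniformizer. We assume that $\cO$ contains the $N_fN_\chi$-th roots of unity. Adjoining them is an unramified extension, which affects neither regularity nor divisibility. The following hypotheses of \cite{BL} on the residual representation of $f$ are in force throughout.
\begin{enumerate}
\item[\textbf{(Im)}] The image of $\overline\rho_f$ contains $\mathrm{SL}_2(\FF_p)$.
\item[\textbf{(Dist)}] $\overline\rho_f$ is $p$-distinguished.
\end{enumerate}

\begin{defn}[Iwasawa algebras]
Let $\Gamma_K$, $\Gamma_\cyc$ and $\Gamma_\p$ be the Galois groups of the $\ZZ_p^2$-extension of $K$, of its cyclotomic $\ZZ_p$-extension, and of its $\ZZ_p$-extension unramified outside $\p$. The cyclotomic extension is totally ramified at $\p^c$, so $\Gamma_K=\Gamma_\p\times\Gamma_\cyc$. The tautological characters satisfy $\Psi=\Psi_\p\Psi_\cyc$. We put $\LL_\p=\cO[[\Gamma_\p]]$ and $\LL_\cyc=\cO[[\Gamma_\cyc]]$, and let $G_\QQ$ act on $\LL_\cyc$ through $\Psi_\cyc$.
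\end{defn}

\begin{defn}[Galois representations]
We treat two cases together.
\begin{enumerate}[(a)]
\item $A=\cO$, and $T_f$ is a stable lattice in the homological representation of $f$.
\item $A=\LL_\f$ is the branch of the Hecke algebra over $\cO$ attached to $\f$, assumed to be regular, and $T_f$ is the representation of $\f$.
\end{enumerate}
In both cases $T_f$ is free of rank two over $A$. It has a $G_{\QQ_p}$-stable submodule $T_f^+$ with unramified quotient $T_f^-$, both free of rank one. We put $R=A[[\Gamma_K]]$, with maximal ideal $\m$, and let $\TT=T_f\otimes_AR(\chi\Psi)$, a representation of $G_K$.
\end{defn}

\begin{defn}[Selmer groups and $p$-adic $L$-functions]\label{def:main}\leavevmode
\begin{enumerate}[i)]
\item Let $\Sigma$ be the set of places of $K$ dividing $p\mathfrak fN_f\infty$. For $i=1,2$, let $\Hf^\bullet(G_{K,\Sigma},\TT;\Delta^{(i)})$ be the cohomology of Nekov\'a\v r's Selmer complex \cite{Ne} with unramified conditions away from $p$. Above $p$, the condition $\Delta^{(1)}$ is given by $T_f^+$ at both primes, while $\Delta^{(2)}$ is relaxed at $\p$ and strict at $\p^c$.
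\item Let $\g$ be the CM Hida family over $\LL_\p$ with Galois representation $\Ind_{K/\QQ}\chi\Psi_\p$. Let $L_1,L_2\in\Frac R$ be the images of Hida's Rankin--Selberg $p$-adic $L$-functions $L_p(\f,\g)$ and $L_p(\g,\f)$; see \cite{Hi} and \cite[Theorem 7.7.2]{KLZ}. Up to units, these are the restrictions to $\Gamma_K$ of the two functions in \cite[\S4.2]{BL}.
\item Let $H_1=H_f\in A$ be a generator of Hida's congruence ideal of $\f$, or its value at $f^\alpha$ in case (a). Let $H_2=H_\chi\in\LL_\p$ be a generator of the congruence ideal of $\g$. Both ideals measure congruences among cusp forms.
\end{enumerate}
\end{defn}

For a prime $P$ of $R$ we write $k(P)=\Frac(R/P)$. If $P$ has height one, $\len_P$ denotes length over $R_P$ after localization, and $\ord_P$ denotes the valuation on a free $R_P$-module of rank one. The characteristic ideal of a non-torsion module is $0$.

\subsection{Main results}

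\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
In both cases (a) and (b), and for every $\chi$, we have the divisibilities
\[
\Char_R\Hf^2(G_{K,\Sigma},\TT;\Delta^{(1)})\ \Big|\ H_fL_1,\qquad
\Char_R\Hf^2(G_{K,\Sigma},\TT;\Delta^{(2)})\ \Big|\ H_\chi L_2 .
\]
\end{theorem}

\begin{remark}
Theorem 6.21 of \cite{BL} gives these four divisibilities for $\chi\ne\chi^c$, with the right-hand sides multiplied by powers of $\varpi$ and by an ideal $\mathscr C(u)$. Theorem \ref{thm:intro} therefore contains it. In the notation of op.\ cit., one may omit $\mathscr C(u)$ and take $a_1=\ord_\varpi H_f$ and $a_2=b_1=b_2=0$.

The version in the introduction of op.\ cit.\ adds that $a_1$ and $a_2$ depend only on $\overline\rho_f$ and $\chi$. For $a_1$ we obtain this when $L_1$ is normalized as $H_fL_1$. We do not claim a uniform bound for $H_f$ itself.
\end{remark}

The bounds for Bloch--Kato Selmer groups in \cite[Theorem 6.9]{BL} are an input to the original proof. Here they come out as a consequence, with error term zero (Corollary \ref{cor:BK}).

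The idea is as follows. At a height-one prime $P$, the Selmer complex that contains the Beilinson--Flach class $\kappa$ is given by an $s\times(s+1)$ matrix. We must show that $\kappa$, which lies in its kernel, is an integral multiple of the vector of maximal minors. Twisting by characters of auxiliary prime conductors deforms the matrix over $R_P[[X_1,\dots,X_r]]$. If the Euler factors at these primes are units, then $\kappa$ deforms with it. We choose the primes so that the deformed minors have no common factor. They then generate the kernel, and we set $X_1=\dots=X_r=0$.

The use of tame norms, of Bockstein matrices computed at Frobenius elements, and of maximal minors is already present in the works \cite{OA,FW,Xu}; see \cite[\S\S1.5, 1.7]{Xu}, on which we rely for the first two. The main addition needed here concerns primes $P$ at which the representation is self-dual, such as the anticyclotomic one. The Bockstein matrices then satisfy a symmetry and need not be generic. They are still $1$-generic in the sense of Eisenbud \cite{Ei}, and this suffices. These matrices are tame height pairings in the spirit of Mazur--Tate \cite{MT}. The limiting process is that of Taylor--Wiles \cite{TW}, and primes with invertible Euler factors also underlie \cite{KN}.

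Our arithmetic inputs are Ohta's description of ordinary cohomology, and the classes and reciprocity law of \cite{KLZ}, on which \cite{BL} also rests. If $\chi/\chi^c$ factors through $\Gamma_K$, finitely many primes $P$ need in addition Kato's theorem that cyclotomic Selmer groups of modular forms are cotorsion. For $\chi\neq\chi^c$ this can happen only when $p$ divides the class number of $K$.

\subsection{Overview}
\begin{itemize}
\item In \S\ref{sec:CM} we compare the lattice of the CM family with the induced lattice. In \S\ref{sec:BF} we recall the Beilinson--Flach elements.
\item In \S\ref{sec:Selmer} we rewrite the Selmer complexes over $\QQ$ and extract what we need from the reciprocity law.
\item The results above are proved in \S\ref{sec:results}.
\item Appendix \ref{app} proves the bound for universal norms. Apart from its last subsection, it is independent of the rest of the text.
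\end{itemize}

\section{CM Hida families}\label{sec:CM}

Put $\cK=\Frac\LL_\p$ and $\II=\Ind_{K/\QQ}\LL_\p(\chi\Psi_\p)=\II^+\oplus\II^-$, where $G_K$ acts on $\II^+$ by $\chi\Psi_\p$ and $\II^-=c\,\II^+$. We identify $G_{\QQ_p}$ with a decomposition group at $\p$, so that $\II^+$ is ramified and $\II^-$ is not.

The family $\g$ is new and cuspidal of tame level $N_\chi$. Let $M$ be the ordinary part of $\varprojlim_r H^1_{\text{\'et}}(Y_1(N_\chi p^r)_{\overline\QQ},\ZZ_p(1))$, localized at the maximal ideal of $\g$. Define $M_\pa\subset M$ in the same way from the complete curves. Let $\fh$ be the cuspidal Hecke algebra acting on $M_\pa$; it is finite and free over $\LL_\wt=\ZZ_p[[1+p\ZZ_p]]$. We use three known facts.
\begin{enumerate}
\item[(O1)] There is a $G_{\QQ_p}$-stable submodule $F^+M=\fh e\subset M_\pa$, free of rank one over $\fh$. The quotients $F^-M=M/F^+M$ and $F^-M_\pa=M_\pa/F^+M$ are unramified and projective over $\LL_\wt$ (\cite{Oh00}; see \cite[Theorem 7.2.3]{KLZ}).
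\item[(O2)] There is a perfect $\LL_\wt$-bilinear pairing $(\ ,\ ):M_\pa\times M_\pa\to\LL_\wt$ for which the elements of $\fh$ are self-adjoint \cite[Theorem 4.2.5]{Oh95}.
\item[(O3)] $G_\QQ$ acts on $M/M_\pa$ through an abelian quotient, as the cusps are defined over cyclotomic fields.
\end{enumerate}

After base change to $\cK$ along $\g$, both $M_\pa$ and $M$ become $\II\otimes\cK$. The submodule $F^+M$ becomes $\II^+\otimes\cK$, the only stable line with unramified quotient. Let $u:M\to\II\otimes\cK$ be the resulting map, \emph{scaled so that $u(e)$ generates $\II^+$}. Let $\cM_\pa\subset\cM$ be the $\LL_\p$-spans of $u(M_\pa)$ and $u(M)$. For $\chi=1$, these lattices are studied in \cite[\S4]{BSTW}.

\begin{defn}
A prime $\q$ of $\LL_\p$ is \emph{Eisenstein} if $\chi\Psi_\p\equiv(\chi\Psi_\p)^c \pmod\q$. A height-one prime $P$ of $R$ is \emph{Eisenstein} if $P\cap\LL_\p$ is. Equivalently, $\chi\Psi\equiv(\chi\Psi)^c\pmod P$.
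\end{defn}

Since $R$ is flat over $\LL_\p$, the prime $P\cap\LL_\p$ has height at most one.

\begin{lemma}\label{lem:lattice}
We have $\II\subset\cM_\pa$. If $\q$ is a non-Eisenstein prime of height at most one, then $\II_\q=\cM_\q$.
\end{lemma}

\begin{proof}
The module $\II$ is spanned by $u(e)$ and $u(ce)$, which gives the inclusion. The second assertion is trivial for $\q=0$, so let $B=(\LL_\p)_\q$ be a discrete valuation ring, with uniformizer $\pi$. The reduction of $\II_\q$ is absolutely irreducible, so every stable $B$-lattice has the form $\pi^j\II_\q$. By (O3), this reduction is not a subquotient of $\cM_\q/\cM_{\pa,\q}$. Hence $\cM_\q=\cM_{\pa,\q}$, and it remains to show that $u(e)\notin\pi\cM_{\pa,\q}$.

Put $W=\Hom_{\LL_\wt}(\fh,\LL_\wt)$. The formula $[m,m'](t)=(tm,m')$ defines an $\fh$-bilinear pairing on $M_\pa$ with values in $W$. The submodule $\fh e$ is a $\LL_\wt$-direct summand by (O1), so (O2) gives $[e,M_\pa]=W$. Tensor with $B$ over $\fh$ and divide by torsion. We obtain a pairing on $\cM_{\pa,\q}$ with values in a free module $W_B$, and $[u(e),\cM_{\pa,\q}]=W_B$. Here $W_B\ne0$, because $W$ is a faithful $\fh$-module. So $u(e)$ is not divisible by $\pi$.
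\end{proof}

\section{Beilinson--Flach elements}\label{sec:BF}

We work with the free $R$-module of rank four
\[
T=T_f\hot\II\hot\LL_\cyc=\Ind_{K/\QQ}\TT .
\]
Its restriction to $G_{\QQ_p}$ has the four subquotients $T^{\pm\pm}=T_f^\pm\hot\II^\pm\hot\LL_\cyc$ of rank one.

Choose a prime $c_0>3$ with $c_0\equiv1\pmod{pN_f}$ and $c_0\equiv-1\pmod{N_\chi}$. Let $S$ be the set of primes dividing $6c_0pN_fN_\chi$. For $m$ prime to $S$, let
\[
\BF_m\in H^1(\QQ(\mu_m),T_f\hot M\hot\LL_\cyc)
\]
be the image of the class of \cite[Definition 8.1.1]{KLZ} with auxiliary parameter $c_0$. It is unramified outside $S$ and the primes dividing $m$.

\begin{theorem}[Lei--Loeffler--Zerbes, Kings--Loeffler--Zerbes]\label{thm:BF}\leavevmode
\begin{enumerate}[i)]
\item Let $\ell\notin S$ be a prime not dividing $m$. The corestriction of $\BF_{m\ell}$ to $\QQ(\mu_m)$ is $Q_\ell\BF_m$. Here $Q_\ell$ lies in the group ring of $\Gal(\QQ(\mu_m)/\QQ)$ over the coefficient algebra, and it is congruent modulo $\ell-1$ to a unit times the Euler factor at $\ell$.
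\item The image of $\BF_m$ in $H^1(\QQ(\mu_m)\otimes\QQ_p,T_f^-\hot F^-M\hot\LL_\cyc)$ is zero.
\end{enumerate}
\end{theorem}

For i) see \cite[Theorem 3.4.1]{LLZ1} and \cite[Theorem A, \S11.4]{KLZ}, and for ii) see \cite[Proposition 8.1.7]{KLZ}. If $\ell\equiv1\pmod p$, the augmentation of the Euler factor reduces modulo $\m$ to $\det(1-\Fr_\ell^{-1}\mid T/\m T)$. We shall only use that this is nonzero when $\Fr_\ell$ acts as $-1$.

\begin{defn}\label{def:kappa}
Let $\delta\in\LL_\p$ be any nonzero element with $\delta\cM\subset\II$. We let $\kappa_m\in H^1(\QQ(\mu_m),T)$ be the image of $\BF_m$ under $\delta u$, and put $\kappa=\kappa_1$.
\end{defn}

The maps $\delta u$ are the morphisms called $u$ in \cite{BL}.

\section{Selmer complexes and $p$-adic $L$-functions}\label{sec:Selmer}

\subsection{Selmer complexes}
Let $G$ be the Galois group of the maximal extension of $\QQ$ unramified outside $S$ and $\infty$. For a $G_{\QQ_p}$-stable direct summand $T'\subset T$, put
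\[
C(T')=\Cone\Big(\RG(G,T)\lra\RG(\QQ_p,T/T')\oplus\bigoplus_{v\in S,\ v\ne p}H^2(\QQ_v,T)[-2]\Big)[-1].
\]
Thus the local condition at $v\neq p$ is $\tau_{\le1}\RG(\QQ_v,T)$. We define
\[
C=C\big(\ker(T\to T^{--})\big),\qquad C^{(1)}=C(T_f^+\hot\II\hot\LL_\cyc),\qquad C^{(2)}=C(T_f\hot\II^+\hot\LL_\cyc).
\]
With $T_1=T^{-+}$ and $T_2=T^{+-}$, there are exact triangles
\begin{equation}\label{eq:triangle}
C^{(i)}\lra C\xrightarrow{\ \res_i\ }\RG(\QQ_p,T_i).
\end{equation}

\begin{lemma}\label{lem:local}\leavevmode
\begin{enumerate}[i)]
\item $C^{(i)}$ is quasi-isomorphic to the Selmer complex of Definition \ref{def:main}.
\item Let $P$ be a height-one prime of $R$, and let $N$ be one of the $T^{\pm\pm}$. Then $\RG(\QQ_p,N)_P\cong R_P[-1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) A Selmer complex with unramified conditions does not change when $\Sigma$ is enlarged \cite[\S7.8]{Ne}. By Shapiro's lemma it therefore suffices to show that the unramified condition at a prime $w\nmid p$ of $K$ is $\tau_{\le1}\RG(K_w,\TT)$. This amounts to $H^1(I_w,\TT)^{\Fr_w=1}=0$. The module $H^1(I_w,\TT)$ is an inverse limit of modules $E[[\Gamma_K]]$ with $E$ finite. Some power of $\Fr_w$ acts trivially on $E$, and hence acts on $E[[\Gamma_K]]$ by an element $\gamma\neq1$ of $\Gamma_K$. Multiplication by $\gamma-1$ is injective on $E[[\Gamma_K]]$.

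ii) The character of $N$ is $\Psi$ or $\Psi^c$ times a character with values in $A^\times$. Decomposition groups above $p$ are open in $\Gamma_K$. So if this character were trivial or cyclotomic modulo $P$, then $R/P$ would be finite over $A$. This is impossible, as $\dim R/P=\dim A+1$. By local duality, $H^0$ and $H^2$ vanish over $k(P)$. The local Euler characteristic formula completes the proof.
\end{proof}

As $H^0(\QQ_p,T^{--})=0$, the module $H^1(C)$ is the kernel of $H^1(G,T)\to H^1(\QQ_p,T^{--})$. It contains $\kappa$ by Theorem \ref{thm:BF}(ii).

\subsection{Reciprocity laws}
For a compact unramified $G_{\QQ_p}$-module $N$, put $\DD(N)=(N\hot\widehat\ZZ_p^{\rm ur})^{G_{\QQ_p}}$. This functor is exact and commutes with tensor products and base change. If $N^{G_{\QQ_p}}=0$, Perrin-Riou's logarithm is a $\LL_\cyc$-linear map
\[
\cL:H^1(\QQ_p,N\hot\LL_\cyc)\lra\DD(N)\hot\LL_\cyc ,
\]
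functorial in $N$. We keep the same notation for twists of $N$ by characters of $\Gal(\QQ_p(\mu_{p^\infty})/\QQ_p)$, which are absorbed into the cyclotomic variable. See \cite[Theorems 8.2.3 and 8.2.8]{KLZ}.

Proposition 10.1.1 of \cite{KLZ} provides Hecke-linear maps
\[
\omega_f:\DD(T_f^+)\to A,\quad \eta_f:\DD(T_f^-)\to H_f^{-1}A,\quad \omega_\g:\DD(F^+M)\to\LL_\p,\quad \eta_\g:\DD(F^-M)\to\cK .
\]
The map $\eta_\g$ is Ohta's isomorphism with $\LL$-adic modular forms, followed by taking the coefficient of $\g$. Ohta's isomorphism carries the parabolic part to cusp forms \cite{Oh95,Oh00}. The definition of the congruence ideal therefore gives
\begin{equation}\label{eq:eta}
H_\chi\,\eta_\g\big(\DD(F^-M_\pa)\big)\subset\LL_\p .
\end{equation}
By Theorem \ref{thm:BF}(ii), the localization of $\BF_1$ at $p$ has components $\BF^{-+}$ and $\BF^{+-}$, with coefficients in $T_f^-\hot F^+M\hot\LL_\cyc$ and $T_f^+\hot F^-M\hot\LL_\cyc$ respectively.

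\begin{theorem}[Kings--Loeffler--Zerbes]\label{thm:ERL}
Up to units of $R$,
\[
(\eta_f\otimes\omega_\g)\,\cL(\BF^{-+})=L_1,\qquad(\omega_f\otimes\eta_\g)\,\cL(\BF^{+-})=L_2 .
\]
\end{theorem}

\begin{proof}
This is \cite[Theorem 10.2.2]{KLZ} for the pairs $(\f,\g)$ and $(\g,\f)$; exchanging the factors changes $\BF_1$ at most by a sign. Apart from a sign and an Atkin--Lehner pseudo-eigenvalue, which is a unit, the formula there contains the factor
\[
c_0^2-c_0^{2\mathbf j-\mathbf k-\mathbf k'}\epsilon_f(c_0)^{-1}\epsilon_\g(c_0)^{-1}.
\]
Here $\mathbf j,\mathbf k,\mathbf k'$ are the cyclotomic and weight variables, and $\epsilon_f,\epsilon_\g$ are the tame characters. The character $\epsilon_\g=\det\Ind_{K/\QQ}\chi$ is odd. By the choice of $c_0$, the factor is congruent to $2$ modulo $\m$.
\end{proof}

We need neither the injectivity nor the surjectivity of $\cL$, only the following consequence.

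\begin{proposition}\label{prop:rec}
For $i=1,2$ there is an $R$-linear map $H^1(\QQ_p,T_i)\to R$ that sends $\res_i\kappa$ to $\delta H_iL_i$. Moreover, $\res_1\kappa$ is divisible by $\delta$.
\end{proposition}

\begin{proof}
On the unramified twists of $T_f^-\hot\II^+$ and $T_f^+\hot\II^-$, Frobenius acts by an element of $A^\times$ times $\Psi_\p(\Fr_{\p^c})^{\pm1}$. This is not $1$, so $\cL$ is defined on both modules.

The map $u$ identifies $F^+M\otimes_\fh\LL_\p$ with $\II^+$. Hence $\res_1\kappa=\delta\cdot u(\BF^{-+})$ with $u(\BF^{-+})\in H^1(\QQ_p,T_1)$. Up to a unit, the required map for $i=1$ is $H_f(\eta_f\otimes\omega_\g)\cL$.

Next, $u$ induces a map $u^-:F^-M\to\delta^{-1}\II^-$, which becomes an isomorphism over $\cK$. So $\eta_\g=\eta\circ\DD(u^-)$ for a $\LL_\p$-linear map $\eta:\DD(\delta^{-1}\II^-)\to\cK$. By Lemma \ref{lem:lattice}, the span of $u^-(F^-M_\pa)$ contains $\II^-$. Thus $H_\chi\eta$ is integral on $\DD(\II^-)$ by \eqref{eq:eta}. By functoriality of $\cL$, the required map for $i=2$ is $H_\chi(\omega_f\otimes\eta)\cL$, up to a unit.
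\end{proof}

\section{Horizontal norm argument and results}\label{sec:results}

\subsection{Iwasawa theory}

\begin{proposition}\label{prop:key}
Suppose that $\kappa$ is not $R$-torsion, and let $P$ be a height-one prime of $R$. Then $H^1(C)_P$ is free of rank one, and
\[
\len_PH^2(C)+\ord_P\delta\le\ord_P\kappa .
\]
\end{proposition}

\begin{proof}
If $\kappa'$ is the class attached to another choice $\delta'$, then $\delta'\kappa=\delta\kappa'$. The statement is therefore independent of $\delta$.

Suppose first that $P$ is not Eisenstein. By Lemma \ref{lem:lattice} we may take $\delta\notin P$. The hypotheses of Theorem \ref{thm:norms} hold by Proposition \ref{prop:example}, so it suffices to check that $\kappa$ is a universal norm in the sense of Definition \ref{def:norm}. Let $F$ be an admissible field, of conductor $m$ and with Galois group $\Delta$. By Shapiro's lemma, the corestriction of $\kappa_m$ to $F$ is a class with coefficients in $T[\Delta]$. It satisfies the local condition at $p$ by Theorem \ref{thm:BF}(ii), and the other local conditions impose nothing in degree one. So it lifts to $H^1(C_F)$. The image of this lift in $H^1(C)\subset H^1(G,T)$ is the corestriction of $\kappa_m$ to $\QQ$, which is a unit multiple of $\kappa$ by Theorem \ref{thm:BF}(i).

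Now suppose that $P$ is Eisenstein. We claim that $C^{(1)}_P$ is acyclic. Granting this, \eqref{eq:triangle} and Lemma \ref{lem:local}(ii) show that $\res_1$ identifies $C_P$ with $R_P[-1]$. Then $H^2(C)_P=0$, and $\ord_P\kappa=\ord_P\res_1\kappa\ge\ord_P\delta$ by Proposition \ref{prop:rec}, as required.

To prove the claim, put $\psi=\Psi_\p\bmod P$. The character $\chi\psi$ is invariant under $c$ and unramified at $\p^c$, hence also at $\p$. So $\psi$ has finite order, and $\chi\psi$ is the restriction of a Dirichlet character $\xi$ of conductor prime to $p$. It follows that $R/P$ is finite over $A[[\Gamma_\cyc]]$, and it contains this ring because the dimensions agree. Choose a prime $Q\supset P$ lying over the kernel of the specialization $A[[\Gamma_\cyc]]\to\LL_\cyc$ at $f^\alpha$.

Let $\epsilon_K$ be the quadratic character of $K$. Over $k(Q)$, the representation $T$ is the sum of the generic cyclotomic twists of the representation of $f$ tensored with $\xi$ and with $\xi\epsilon_K$. Their local cohomology away from $p$ vanishes. Hence $C^{(1)}\otimes^{\mathbf L}k(Q)$ is the sum of the generic fibres of the two ordinary cyclotomic Selmer complexes. Kato \cite[Theorem 17.4(1)]{Kato} proves that the dual Selmer group over $\QQ(\mu_{p^\infty})$ of a newform with good ordinary reduction at $p$ is torsion over the Iwasawa algebra. So these generic fibres have no $H^2$. They have no $H^0$ or $H^3$, and their Euler characteristic is zero, so they are acyclic. By Nakayama's lemma $C^{(1)}_Q$ is acyclic, and therefore so is $C^{(1)}_P$.
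\end{proof}

\begin{theorem}\label{thm:main}
For $i=1,2$, the ideal $\Char_R\Hf^2(G_{K,\Sigma},\TT;\Delta^{(i)})$ divides $H_iL_i$.
\end{theorem}

\begin{proof}
If $\res_i\kappa$ is torsion, then $L_i=0$ by Proposition \ref{prop:rec} and there is nothing to prove. Suppose it is not, and let $P$ have height one. By \eqref{eq:triangle} and Lemma \ref{lem:local}(ii), the sequence
\[
H^1(C)_P\xrightarrow{\ \res_i\ }H^1(\QQ_p,T_i)_P\lra H^2(C^{(i)})_P\lra H^2(C)_P\lra0
\]
is exact. Its first two terms are free of rank one, so the cokernel of $\res_i$ has length $\ord_P\res_i\kappa-\ord_P\kappa$. Propositions \ref{prop:key} and \ref{prop:rec} now give
\begin{equation}\label{eq:final}
\len_PH^2(C^{(i)})\le\ord_P\res_i\kappa-\ord_P\delta\le\ord_P(H_iL_i).
\end{equation}
This holds for every $P$, including those above $p$. We conclude by Lemma \ref{lem:local}(i).
\end{proof}

\subsection{Bloch--Kato Selmer groups}
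We take $A=\cO$. A subscript $\psi$ denotes specialization at a character $\psi:\Gamma_K\to\cO^\times$.

\begin{corollary}\label{cor:BK}
The length of $\Hf^2(G_{K,\Sigma},T_f\otimes\chi\psi;\Delta^{(i)})$ is at most $\ord_\varpi(H_iL_i)(\psi)$. It is also at most the length of $H^1(\QQ_p,T_{i,\psi})/\cO\res_i\kappa_\psi$.
\end{corollary}

\begin{proof}
For $A=\cO$, the submodules $\TT^{I_w}$ are direct summands and commute with specialization. Hence $C^{(i)}_\psi$ is the Selmer complex of $T_f\otimes\chi\psi$. By (Im), the reduction of $C^{(i)}$ modulo $\m$ has cohomology only in degrees $1$ and $2$, and its Euler characteristic is zero. So $C^{(i)}$ is given by a square matrix. Its determinant $\theta$ generates the characteristic ideal, and the length in question is $\ord_\varpi\theta(\psi)$. This gives the first bound.

Let $Y$ be the cone of $\res_i\kappa:R[-1]\to\RG(\QQ_p,T_i)$. It is perfect in degrees $[0,2]$, with Euler characteristic zero, and $H^1(Y_\psi)$ is the quotient in the statement. We may assume that this quotient is finite. Then $Y$ is acyclic at $\ker\psi$, and its determinant $b$ satisfies $\ord_Pb=\ord_P\res_i\kappa$ for all $P$. So $\theta\mid b$ by \eqref{eq:final}. Finally, $\ord_\varpi b(\psi)=\sum_j(-1)^{j+1}\len H^j(Y_\psi)\le\len H^1(Y_\psi)$.
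\end{proof}

By Poitou--Tate duality, the dual Bloch--Kato Selmer group considered in \cite[Theorem 6.9]{BL} is a subquotient of this $\Hf^2$. That theorem therefore holds with $t=0$.

\appendix

\section{Universal norms}\label{app}

\subsection{Set up}
In this appendix $p$ is odd, and $(R,\m)$ is any complete regular local ring with finite residue field of characteristic $p$. Let $S\ni p$ be a finite set of primes, let $G$ be as in \S\ref{sec:Selmer}, and write $G_v=G_{\QQ_v}$. Let $T$ be a finite free $R$-module with a continuous action of $G$. We fix a basis of $\ZZ_p(1)$. Tensor products of complexes are derived, and $\partial$ denotes differentials.

For each $v\in S$ we are given a bounded complex $U_v$ of finite free $R$-modules and a map $U_v\to C^\bullet(G_v,T)$ to continuous cochains. Let $U_v^-$ be its cone. The Selmer complex is
\begin{equation}\label{eq:cone}
C=\Cone\Big(C^\bullet(G,T)\oplus\bigoplus_{v\in S}U_v\lra\bigoplus_{v\in S}C^\bullet(G_v,T)\Big)[-1].
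\end{equation}
It fits into exact triangles
\begin{equation}\label{eq:two}
C\lra\RG(G,T)\lra\bigoplus_vU_v^-,\qquad\RG_c(G,T)\lra C\lra\bigoplus_vU_v .
\end{equation}

We use two standard facts; see \cite[\S\S4.2, 5.4]{Ne} and \cite[1.6.5, 1.6.12]{FK}. First, these complexes are perfect and commute with base change. Second, for every quotient $D$ of $R$, cup product and the trace $H^3_c(G,D(1))\cong D$ give the Poitou--Tate isomorphism
\begin{equation}\label{eq:PT}
H^1(G,T_D^*(1))\cong\Hom\big(\RG_c(G,T_D),D[-2]\big),
\end{equation}
where $T_D=T\otimes D$ and morphisms are taken in the derived category of $D$-modules. It is compatible with base change, with enlarging $S$, and with local duality.

Fix a height-one prime $P$ of $R$, and put $D=R/P$, $k=\Frac D$ and $V=T\otimes\overline k$. Our hypotheses are the following.
\begin{enumerate}
\item[\textbf{(H1)}] Some element of $G_{\QQ(\mu_p)}$ acts on $T/\m T$ as $-1$.
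\item[\textbf{(H2)}] $V$ is irreducible, and there is no nonzero $G$-equivariant symmetric pairing $V\times V\to\overline k(1)$.
\item[\textbf{(H3)}] For $v\in S$, we have $H^j(U_v\otimes k)=0$ for $j\ge2$ and $H^j(U_v^-\otimes k)=0$ for $j\le0$.
\item[\textbf{(H4)}] $\sum_j(-1)^j\dim_kH^j(C\otimes k)=-1$.
\end{enumerate}

\begin{defn}
Let $n\geq1$. A prime $\ell\notin S$ is \emph{$n$-admissible} if it splits completely in $\QQ(\mu_{p^n},v^{1/p^n}:v\in S)$ and $\Fr_\ell$ acts on $T/\m^nT$ as $-1$. For such $\ell$, let $\QQ(\ell,n)$ be the subfield of $\QQ(\mu_\ell)$ of degree $p^n$. An \emph{admissible field} is a compositum $F=\QQ(\ell_1,n)\cdots\QQ(\ell_r,n)$ for distinct $n$-admissible primes $\ell_i$.
\end{defn}

Put $\Delta=\Gal(F/\QQ)$, and let $T[\Delta]=T\otimes\ZZ_p[\Delta]$ carry the diagonal Galois action. Each $v\in S$ is a $p^n$-th power modulo each $\ell_i$, so it splits completely in $F$. We may therefore define a perfect complex $C_F$ over $R[\Delta]$ by \eqref{eq:cone}, with $T[\Delta]$ and $U_v[\Delta]$ in place of $T$ and $U_v$. Here we allow ramification at the $\ell_i$ and impose no condition there.

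The operators $\Fr_{\ell_i}-1$ and $\Fr_{\ell_i}-\ell_i$ are residually equal to $-2$. So on any quotient of $T[\Delta]$ that is unramified at $\ell_i$, the local complex at $\ell_i$ and its unramified part are acyclic, and allowing ramification at $\ell_i$ does not change the cohomology. Inflation thus identifies $C_F\otimes_{R[\Delta]}R$ with $C$. In the same way, $C_F$ specializes to $C_{\QQ(\ell_i,n)}$.

\begin{defn}\label{def:norm}
A class $\kappa\in H^1(C)$ is a \emph{universal norm} if it lies in the image of $H^1(C_F)$ for every admissible field $F$.
\end{defn}

\subsection{The bound}

\begin{theorem}\label{thm:norms}
Assume \textup{(H1)--(H4)}. Let $\kappa$ be a universal norm with nonzero image in $H^1(C)_P$. Then $H^1(C)_P$ is free of rank one, and $\len_PH^2(C)\le\ord_P\kappa$.
\end{theorem}

We introduce some cochains and prove three lemmas before giving the proof.

Let $\sigma_0$ be as in (H1), and put $\sigma=\lim_n\sigma_0^{p^{n!}}\in G$. Then $\sigma$ acts as $-1$ on $T$. It acts trivially on $\QQ(\mu_{p^\infty},v^{1/p^\infty}:v\in S)$, which is a pro-$p$ extension of $\QQ(\mu_p)$. Let $G_0\subset G$ be the subgroup acting trivially on both this field and $T$. The image of $\sigma$ in $G/G_0$ is central.

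Since $\sigma$ acts as $-1$, neither $V$ nor $V^*(1)$ has nonzero invariants. By \eqref{eq:two}, duality and (H3), the complex $C\otimes k$ has cohomology only in degrees $1$ and $2$, and we have maps
\begin{equation}\label{eq:injsurj}
H^1(C\otimes k)\hookrightarrow H^1(G,T_D)\otimes k,\qquad H^2_c(G,T_D)\otimes k\twoheadrightarrow H^2(C\otimes k).
\end{equation}
By (H4), the dimensions of $H^1(C\otimes k)$ and $H^2(C\otimes k)$ are $s+1$ and $s$ for some $s$. If $s=0$, then $C_P\cong R_P[-1]$ and the theorem is clear. We assume $s\ge1$.

Choose $\tilde x_0,\dots,\tilde x_s\in H^1(C\otimes D)$ that give a basis of $H^1(C\otimes k)$. Choose morphisms $\tilde y_1,\dots,\tilde y_s:C\otimes D\to D[-2]$ that give a basis of the dual of $H^2(C\otimes k)$. By \eqref{eq:two} and \eqref{eq:PT}, they determine global classes, which we represent by cocycles
\[
x_a:G\to T_D,\qquad y_b:G\to T_D^*(1).
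\]
As $\sigma-1=-2$ is invertible, we may arrange that $x_a(\sigma)=0$ and $y_b(\sigma)=0$. By \eqref{eq:injsurj}, the $x_a$ are linearly independent over $k$, and so are the $y_b$.

At $v\in S$, the class of $x_a$ comes from $H^1(U_v\otimes D)$, so it is killed by the boundary map to $H^2(C\otimes D)$. Hence $\inv_v(x_a\cup y_b)=0$. The group $H^2(G,D(1))$ injects into $\bigoplus_{v\in S}H^2(G_v,D(1))$, because $\ZZ[1/S]$ has trivial class group and $p$ is odd. We may therefore choose continuous cochains $z_{ab}:G\to D(1)$ with
\[
\partial z_{ab}=x_a\cup y_b .
\]
For $\varphi\in G$, let $h(\varphi)$ be the $s\times(s+1)$ matrix over $D$ with entry $z_{ab}(\varphi^2)$ in row $b$ and column $a$.

The first lemma identifies $h(\Fr_\ell)$ with a Bockstein map. Let $\ell$ be $n$-admissible, and put $D_n=D/\m^nD$. An isomorphism $\lambda:\Gal(\QQ(\ell,n)/\QQ)\to\ZZ/p^n$ gives a character $1+\varepsilon\lambda$ with values in $D_n[\varepsilon]/(\varepsilon^2)$. Base change of $C_{\QQ(\ell,n)}$ along this character yields a connecting map
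\[
\beta_\lambda:H^1(C\otimes D_n)\lra H^2(C\otimes D_n).
\]

\begin{lemma}\label{lem:bock}
Let $\Fr_\ell\in G$ be a Frobenius element at $\ell$. One can choose $\lambda$ so that $\tilde y_b(\beta_\lambda\tilde x_a)=z_{ab}(\Fr_\ell^2)$ in $D_n$ for all $a$ and $b$.
\end{lemma}

\begin{proof}
We work over $D_n$ and omit the indices. The element $\Fr_\ell$ acts as $-1$ on $T_{D_n}$ and on its Tate dual, so $y(\Fr_\ell^2)=0$. Replacing $(x,z)$ by $(x+\partial w,\,z+w\cup y)$ with $w\in T_{D_n}$ therefore does not change $z(\Fr_\ell^2)$. So we may assume that $x(\Fr_\ell)=0$. Then $x$ vanishes on $G_\ell$, and $z|_{G_\ell}$ is an unramified homomorphism. In particular $z(\Fr_\ell^2)=2z(\Fr_\ell)$.

Represent $\tilde x$ by a cocycle of \eqref{eq:cone} with global component $x$, and regard it as a cochain over $D_n[\varepsilon]$. Since $\lambda$ vanishes on $G_v$ for $v\in S$, its differential is $\varepsilon(\lambda\cup x,0,0)$. The cochain $\lambda\cup x$ vanishes on $G_v$ for every $v\in S\cup\{\ell\}$. So $(\lambda\cup x,0)$ is a cocycle with compact support relative to $S\cup\{\ell\}$, and it maps to $\beta_\lambda\tilde x$. By the definition of $y$, the value $\tilde y(\beta_\lambda\tilde x)$ is the trace of $(\lambda\cup x\cup y,0)$. Now $\lambda\cup x\cup y=-\partial(\lambda\cup z)$, so this trace equals
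\[
\pm\sum_{v\in S\cup\{\ell\}}\inv_v(\lambda\cup z)=\pm\inv_\ell(\lambda\cup z).
\]
The character $\lambda$ is totally ramified at $\ell$. By local class field theory, the right-hand side is $\nu\,z(\Fr_\ell)$ for a unit $\nu\in(\ZZ/p^n)^\times$ that does not depend on $z$. We rescale $\lambda$ so that $\nu=2$.
\end{proof}

\begin{lemma}\label{lem:generic}
For every nonzero column vector $\alpha\in\overline k^{\,s+1}$ and nonzero row vector $\gamma\in\overline k^{\,s}$, there is $\varphi\in G_0\sigma$ with $\gamma\,h(\varphi)\,\alpha\ne0$.
\end{lemma}

\begin{proof}
Put $x=\sum\alpha_ax_a$, $y=\sum\gamma_by_b$ and $z=\sum\alpha_a\gamma_bz_{ab}$. Then $x$ and $y$ are nonzero cocycles vanishing at $\sigma$, and
\begin{equation}\label{eq:z}
z(gg')=z(g)+gz(g')-\langle x(g),gy(g')\rangle\qquad(g,g'\in G).
\end{equation}
If $x$ vanished on $G_0$, the centrality of $\sigma$ would give $x(g)=x(g\sigma)=x(\sigma g)=-x(g)$ for all $g\in G$. So $x|_{G_0}$ is a nonzero $G$-equivariant homomorphism, and $x(G_0)$ spans $V$ by (H2). Likewise $y(G_0)$ spans $V^*(1)$.

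For $g\in G_0$, put $t(g)=z((g\sigma)^2)=\gamma\,h(g\sigma)\,\alpha$. From \eqref{eq:z} we get
\[
t(g)=2z(g)+2z(\sigma)+\langle x(g),y(g)\rangle ,
\]
and then, for $g,g'\in G_0$,
\[
t(gg')-t(g)-t(g')+t(1)=\langle x(g'),y(g)\rangle-\langle x(g),y(g')\rangle .
\]
Suppose that $t=0$. Then $\langle x(g),y(g')\rangle$ is symmetric in $g$ and $g'$. It respects linear relations among the $x(g)$, and by symmetry also those among the $x(g')$. Hence $(x(g),x(g'))\mapsto\langle x(g),y(g')\rangle$ extends to a symmetric pairing $V\times V\to\overline k(1)$. This pairing is equivariant and nonzero, contrary to (H2).
\end{proof}

\begin{lemma}\label{lem:minors}
Let $\Phi$ be an $s\times(s+1)$ matrix over $B=R_P[[X_1,\dots,X_r]]$ whose reduction over $k[[X_1,\dots,X_r]]$ is $\sum_iX_ih_i$ plus terms of degree at least two. Suppose that for all nonzero $\alpha$ and $\gamma$ over $\overline k$ there is $i$ with $\gamma h_i\alpha\ne0$. Then $\ker\Phi$ is generated by the vector of signed maximal minors of $\Phi$.
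\end{lemma}

\begin{proof}
For $\gamma\neq0$, the hypothesis says that the linear map $(t_i)\mapsto\gamma\sum t_ih_i$ from $\overline k^{\,r}$ to $\overline k^{\,s+1}$ is onto. The variety
\[
\Big\{(t,[\gamma])\in\mathbb A^r\times\mathbb P^{s-1}:\ \gamma\sum t_ih_i=0\Big\}
\]
therefore has dimension $(r-s-1)+(s-1)=r-2$. Its image in $\mathbb A^r$ is the common zero locus of the maximal minors of $\sum X_ih_i$. So these minors are not all zero, and they have no nonconstant common factor. Each nonzero one is the initial form of the reduction of the corresponding minor of $\Phi$. If a non-unit of $B$ divided all maximal minors of $\Phi$, the initial form of its reduction would be such a common factor.

Thus $\Phi$ has rank $s$ and its maximal minors are coprime. By Cramer's rule, the vector of signed minors spans the kernel over $\Frac B$. As $B$ is regular, it is factorial, so this vector generates the kernel over $B$.
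\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norms}]
Choose $\varphi_1,\dots,\varphi_r\in G_0\sigma$ such that the matrices $h_i=h(\varphi_i)$ span the same $k$-vector space as $h(G_0\sigma)$. By Lemma \ref{lem:generic}, they satisfy the hypothesis of Lemma \ref{lem:minors}. For each $n$, Chebotarev's theorem gives distinct $n$-admissible primes $\ell_1,\dots,\ell_r$ with Frobenius elements so close to $\varphi_1,\dots,\varphi_r$ that
\[
h(\Fr_{\ell_i})\equiv h_i\pmod{\m^n}.
\]
Let $F_n$ be the corresponding admissible field. The characters $\lambda_i$ of Lemma \ref{lem:bock} identify its Galois group with $(\ZZ/p^n)^r$. Its group ring is then $R[[X]]/J_n$, where $X=(X_1,\dots,X_r)$ and $J_n$ is generated by the $(1+X_i)^{p^n}-1$. Note that $J_n\subset(X)\cap(p,X)^n$.

Represent $C$ by a minimal complex $(N,\partial)$ of finite free $R$-modules, and $\kappa$ by a cocycle $w\in N^1$. A minimal complex for $C_{F_n}$ reduces modulo $X$ to a minimal complex for $C$, and a quasi-isomorphism of minimal complexes is an isomorphism. So we may write it as $(N\otimes R[[X]]/J_n,\partial_n)$ with $\partial_n\equiv\partial\pmod X$. Since $\kappa$ is a universal norm, it lifts to a cocycle $w_n$ of this complex. After adding a coboundary, we have $w_n\equiv w\pmod X$.

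Lift the entries of $\partial_n$ and $w_n$ to $R[[X]]$. This ring is compact, so along a subsequence they converge to limits $\partial_\infty$ and $w_\infty$. As the ideals $J_n$ tend to zero,
\[
\partial_\infty^2=0,\qquad\partial_\infty w_\infty=0,\qquad(\partial_\infty,w_\infty)\equiv(\partial,w)\pmod X .
\]
The coefficient of $X_i$ in $\partial_n$ induces $\beta_{\lambda_i}$ over $D_n$. Passing to the limit in Lemma \ref{lem:bock}, we find that the coefficient of $X_i$ in $\partial_\infty$ induces the map $H^1(C\otimes k)\to H^2(C\otimes k)$ with matrix $h_i$.

Now extend scalars to the local ring $B=R_P[[X]]$, whose residue field is $k$. The complex $(N\otimes B,\partial_\infty)$ is the sum of a contractible complex and a minimal one. The minimal one has the form
\[
B^{s+1}\xrightarrow{\ \Phi\ }B^s
\]
in degrees $1$ and $2$. Modulo $P$, the coefficient of $X_i$ in $\Phi$ is the connecting map for the base change $B\to k[\varepsilon]$ that sends $X_i$ to $\varepsilon$ and the other variables to $0$. In suitable bases it is therefore $h_i$, for all $i$. By Lemma \ref{lem:minors}, the image of $w_\infty$ in $B^{s+1}$ is a $B$-multiple of the vector of signed maximal minors of $\Phi$.

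Finally, set $X=0$. The matrix $\Phi(0)$ represents $C_P$, and $\kappa\in\ker\Phi(0)$ is an $R_P$-multiple of its vector of minors. As $\kappa\ne0$, the matrix has rank $s$. So $H^1(C)_P$ is a direct summand of $R_P^{s+1}$ of rank one, and $\ord_P\kappa$ is the least valuation of a coordinate of $\kappa$. This is at least the least valuation of a maximal minor, which is the length of $\operatorname{coker}\Phi(0)=H^2(C)_P$.
\end{proof}

\subsection{The Rankin--Selberg example}
We return to the representation $T$ of \S\ref{sec:BF} and the complex $C$ of \S\ref{sec:Selmer}. Its local conditions are perfect because $R$ is regular.

\begin{proposition}\label{prop:example}
The hypotheses \textup{(H1)--(H4)} hold at every non-Eisenstein height-one prime $P$ of $R$.
\end{proposition}

\begin{proof}
Let $H=\Gal(\overline\QQ/K^{\rm ab})$. The quotient $G_\QQ/H$ is solvable and $\mathrm{SL}_2(\FF_p)$ is perfect, so (Im) gives $\overline\rho_f(H)\supset\mathrm{SL}_2(\FF_p)$. In particular $-1\in\overline\rho_f(H)$. As $H$ acts trivially on $\II$ and on all roots of unity, (H1) follows.

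Write $V=V_f\otimes V'$, where $V_f=T_f\otimes\overline k$ and $V'=\Ind_{K/\QQ}(\chi\Psi\bmod P)$. The representation $V'$ is irreducible because $P$ is not Eisenstein. By Burnside's theorem and Nakayama's lemma, $H$ spans $\mathrm{End}_A(T_f)$, so it acts irreducibly on $V_f$. Every $G$-stable subspace of $V$ is thus $V_f\otimes V''$ with $V''\subset V'$ stable, and $V$ is irreducible.

The $H$-invariant bilinear forms on $V_f$ are the multiples of the alternating one. An equivariant symmetric pairing on $V$ is therefore a product of alternating forms on $V_f$ and $V'$. If it is nonzero, then $\det V_f\cdot\det V'$ is the cyclotomic character. Choose $g\in G_\QQ$ that acts trivially on $\mu_{N_fp^\infty}$ and by inversion on $\mu_{N_\chi}$. Both $\det V_f$ and the cyclotomic character are trivial at $g$. But $\det V'$ is the product of the odd character $\det\Ind_{K/\QQ}\chi$ modulo $N_\chi$ and a character unramified outside $p$. So $\det V'(g)=-1$. This contradiction proves (H2).

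At $p$, the condition (H3) follows from Lemma \ref{lem:local}(ii). At $v\ne p$, the complex $U_v$ lies in degrees at most $1$. Also $U_v^-=H^2(\QQ_v,T)[-2]$, so $U_v^-\otimes k$ lies in degrees $1$ and $2$, because $R_P$ is a discrete valuation ring. This proves (H3).

Complex conjugation has trace zero on $T$, so $\RG(G,T)$ has Euler characteristic $-2$. That of $U_p^-=\RG(\QQ_p,T^{--})$ is $-1$. For $v\ne p$, the module $H^2(\QQ_v,T)$ is torsion, since $\Fr_v$ has infinite order in $\Gamma_\cyc$. The first triangle in \eqref{eq:two} now gives (H4).
\end{proof}

\begin{thebibliography}{BSTW24}

\bibitem[BB25]{BB} D.~Bullach and D.~Burns, \emph{On Euler systems and Nekov\'a\v r--Selmer complexes}, arXiv:2509.13894.

\bibitem[BSTW24]{BSTW} A.~Burungale, C.~Skinner, Y.~Tian and X.~Wan, \emph{Zeta elements for elliptic curves and applications}, arXiv:2409.01350.

\bibitem[BL18]{BL18} K.~B\"uy\"ukboduk and A.~Lei, \emph{Anticyclotomic $p$-ordinary Iwasawa theory of elliptic modular forms}, Forum Math. \textbf{30} (2018).

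\bibitem[BL20]{BL} K.~B\"uy\"ukboduk and A.~Lei, \emph{Iwasawa theory for $\mathrm{GL}_2\times\mathrm{Res}_{K/\QQ}\mathrm{GL}_1$}, arXiv:2002.07519.

\bibitem[Cas17]{Ca} F.~Castella, \emph{$p$-adic heights of Heegner points and Beilinson--Flach classes}, J. Lond. Math. Soc. \textbf{96} (2017).

\bibitem[Eis88]{Ei} D.~Eisenbud, \emph{Linear sections of determinantal varieties}, Amer. J. Math. \textbf{110} (1988).

\bibitem[FW26]{FW} Y.~Fan and X.~Wan, preprint on the Iwasawa main conjecture for ordinary elliptic curves without a big image hypothesis, 2026; as cited in \cite{Xu}.

\bibitem[FK06]{FK} T.~Fukaya and K.~Kato, \emph{A formulation of conjectures on $p$-adic zeta functions in noncommutative Iwasawa theory}, Amer. Math. Soc. Transl. Ser. 2 \textbf{219} (2006).

\bibitem[Hid88]{Hi} H.~Hida, \emph{A $p$-adic measure attached to the zeta functions associated with two elliptic modular forms II}, Ann. Inst. Fourier \textbf{38} (1988).

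\bibitem[Kat04]{Kato} K.~Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque \textbf{295} (2004).

\bibitem[KLZ17]{KLZ} G.~Kings, D.~Loeffler and S.~L.~Zerbes, \emph{Rankin--Eisenstein classes and explicit reciprocity laws}, Camb. J. Math. \textbf{5} (2017); arXiv:1503.02888.

\bibitem[KN23]{KN} D.~Kriz and A.~C.~Nordentoft, \emph{Horizontal $p$-adic $L$-functions}, arXiv:2310.20678.

\bibitem[LLZ14]{LLZ1} A.~Lei, D.~Loeffler and S.~L.~Zerbes, \emph{Euler systems for Rankin--Selberg convolutions of modular forms}, Ann. of Math. \textbf{180} (2014).

\bibitem[LLZ15]{LLZ2} A.~Lei, D.~Loeffler and S.~L.~Zerbes, \emph{Euler systems for modular forms over imaginary quadratic fields}, Compos. Math. \textbf{151} (2015).

\bibitem[LZ25]{LZ} D.~Loeffler and S.~L.~Zerbes, \emph{Ultra-Kolyvagin systems and non-ordinary Selmer groups}, arXiv:2511.08793.

\bibitem[MT87]{MT} B.~Mazur and J.~Tate, \emph{Refined conjectures of the ``Birch and Swinnerton-Dyer type''}, Duke Math. J. \textbf{54} (1987).

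\bibitem[Nek06]{Ne} J.~Nekov\'a\v r, \emph{Selmer complexes}, Ast\'erisque \textbf{310} (2006).

\bibitem[Oht95]{Oh95} M.~Ohta, \emph{On the $p$-adic Eichler--Shimura isomorphism for $\Lambda$-adic cusp forms}, J. Reine Angew. Math. \textbf{463} (1995).

\bibitem[Oht00]{Oh00} M.~Ohta, \emph{Ordinary $p$-adic \'etale cohomology groups attached to towers of elliptic modular curves II}, Math. Ann. \textbf{318} (2000).

\bibitem[Ope26]{OA} OpenAI, manuscript on the Birch--Swinnerton-Dyer formula in Selmer corank at most one, October 2026; as cited in \cite{Xu}.

\bibitem[Rub00]{Ru} K.~Rubin, \emph{Euler systems}, Ann. of Math. Stud. \textbf{147}, Princeton University Press, 2000.

\bibitem[SU14]{SU} C.~Skinner and E.~Urban, \emph{The Iwasawa main conjectures for $\mathrm{GL}_2$}, Invent. Math. \textbf{195} (2014).

\bibitem[TW95]{TW} R.~Taylor and A.~Wiles, \emph{Ring-theoretic properties of certain Hecke algebras}, Ann. of Math. \textbf{141} (1995).

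\bibitem[Xu26]{Xu} R.~Xu, \emph{Higher-rank Euler system arguments without big-image hypotheses}, arXiv:2612.43967.

\end{thebibliography}

\end{document}
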